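\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
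\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ebar}{\overline{e}}

\begin{document}

\title{The first normal Hilbert coefficient bounds the multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring containing $\QQ$ whose completion is reduced and $S_2$, and let $Q$ be a parameter ideal. By a theorem of Ma and Quy, $\ebar_1(Q)=0$ forces $R$ to be regular. We show that every value $g=\ebar_1(Q)$ restricts the singularity: $-e_1(Q)$ and the multiplicity of $R$ are bounded by a function of $g$ alone, independent of the ring and of its dimension. Moreover, $R$ is Cohen-Macaulay as soon as $\widehat R$ is $S_{g+2}$. The proofs place $R$ on a family of projective curves of genus at most $g$. The main ingredient is a nef divisor on a blowup of the moduli space of stable pointed curves.
\end{abstract}

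\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq 2$ with reduced completion. The Hilbert coefficients and the normal Hilbert coefficients of an $\m$-primary ideal $I$ are defined by
$$\ell(R/I^{n+1})=\sum_{i=0}^d(-1)^ie_i(I)\binom{n+d-i}{d-i},\qquad
\ell(R/\overline{I^{n+1}})=\sum_{i=0}^d(-1)^i\ebar_i(I)\binom{n+d-i}{d-i}$$
for $n\gg0$. Vasconcelos \cite{V} proposed to study $R$ through the signs of $e_1$ and $\ebar_1$. If $\widehat R$ is equidimensional and $Q$ is a parameter ideal, then
$$\ebar_1(Q)\geq 0\geq e_1(Q)$$
by \cite{GHM} and \cite{MSV}. Both boundary cases are understood. We have $e_1(Q)=0$ exactly when $R$ is Cohen-Macaulay \cite{GGH}. Ma and Quy \cite{MQ} proved that if $\widehat R$ is $S_2$ and $\ebar_1(Q)=0$, then $R$ is regular. This extended \cite{MTV} and solved a problem of Goto-Hong-Mandal.

What does a positive value of $\ebar_1(Q)$ say about $R$? For Cohen-Macaulay rings there is a classical answer, going back to Northcott \cite{N}: both $e(R)-1$ and $e_0(Q)-\ell(R/\overline Q)$ are at most $\ebar_1(Q)$. These bounds fail for $S_2$ rings (Example \ref{ex}). The known substitutes contain a correction term, such as $-e_1(Q)$ in the inequality of Goto-Nishida \cite{GN}, or lengths of local cohomology modules in \cite{PS}. Our main result says that $\ebar_1(Q)$ controls the correction term $-e_1(Q)$.

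\begin{theorem}[Theorem \ref{thm:main}]
There is a nondecreasing function $c\colon\mathbb N\to\mathbb N$ with the following property. Let $(R,\m)$ be a Noetherian local ring containing $\QQ$ such that $\widehat R$ is reduced and $S_2$. Let $Q$ be a parameter ideal and put $g=\ebar_1(Q)$. Then
$$\ebar_1(Q)-e_1(Q)\leq c(g),\qquad e_0(Q)-\ell(R/\overline Q)\leq c(g),\qquad e(R)\leq c(g)+1.$$
\end{theorem}

The function $c$ does not depend on $d$. The theorem applies to every excellent normal local ring of equal characteristic zero, however bad its local cohomology or its canonical class may be. It gives a quantitative answer to the problem of \cite{GHM}: for an excellent reduced equidimensional ring containing $\QQ$, the number $\ebar_1(I)$ of any one $\m$-primary ideal bounds the multiplicities of the normalization (Corollary \ref{cor:normalization}). In dimension three $g$ also bounds the embedding dimension (Corollary \ref{cor:edim}), while in dimension four it does not.

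Our second result extends the Cohen-Macaulay part of \cite{MQ} from $g=0$ to all $g$.

\begin{theorem}[Theorem \ref{thm:serre}]
In the situation above, if $\widehat R$ is $S_{g+2}$, then $R$ is Cohen-Macaulay and $e(R)\leq g+1$.
\end{theorem}

The proofs are geometric. Generic elements $x_1,\dots,x_{d-1}\in Q$ map $\Spec R$ to a regular base with one-dimensional fibers. We complete this map to a family $X$ of projective curves. The generic fiber has genus at most $g$, and the reduced closed fiber has a singular point with $\delta$-invariant $\ebar_1(Q)-e_1(Q)$. The family need not be flat, so no semicontinuity theorem compares these numbers. Instead we extend functions with poles of bounded order from the closed fiber to $X$. Vanishing theorems extend differentials. To pass from differentials to functions one must control $-K_X$, which need not be $\QQ$-Cartier, and Proposition \ref{prop:nef} provides this control.

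Several ideas are borrowed. Computing $\ebar_1$ on a generic curve section goes back to \cite{Mor,MTV}, and the compactification is formal patching as in \cite{Har}. The induction in Proposition \ref{prop:nef} is an algebraic version of gluing plurisubharmonic functions by taking maxima. Lemma \ref{lem:lift} is the usual way of lifting sections from an isolated zero of a multiplier ideal \cite[Chapter 10]{Laz}. Our results have two limitations: unlike \cite{MQ}, we treat only equal characteristic zero, and we do not compute $c$.

Throughout, $d\geq2$, the multiplicity of $R$ is $e(R)$, and $\nu(-)$ is the minimal number of generators. Section 2 contains the reduction to a curve and the results we quote. Section 3 contains the proofs, followed by examples and a conjecture.

\section{Preliminaries}

\subsection{Hilbert coefficients and curve sections}\label{sec:curve}
Let $(R,\m)$ contain $\QQ$ and have reduced equidimensional completion. Let $Q=(y_1,\dots,y_d)$ be a parameter ideal. Put
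$$R_1=\widehat R[t_1,\dots,t_{d-1}]_{\m\widehat R[t_1,\dots,t_{d-1}]}.$$
Let $R'$ be obtained from $\widehat{R_1}$ by extending a coefficient field to its algebraic closure $k$ and completing. The maps $\widehat R\to R_1\to R'$ are regular and $\m R'$ is maximal. Hence $R'$ is reduced and satisfies the same Serre conditions as $\widehat R$. Integral closures of $\m$-primary ideals commute with $R\to R'$ by \cite[Lemma 9.1.1 and Chapter 19]{HS}. None of our invariants changes, so we replace $R$ by $R'$. Set
$$x_i=y_i-t_iy_d\quad(1\leq i\leq d-1),\qquad z=y_d,\qquad P=(R/(\underline x))_{\rm red},$$
and let $\widetilde P$ be the normalization of the one-dimensional ring $P$. We write $\Kos(\underline x;-)$ for the Koszul complex.

\begin{lemma}\label{lem:curve}
With this notation the following hold.
\begin{enumerate}
\item The maps from $\Kos(\underline x;R)$ to $P$ and to $\widetilde P$ are quasi-isomorphisms on the punctured spectrum. Their cones have Euler characteristics $e_1(Q)$ and $\ebar_1(Q)$, respectively.
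\item $\ell(\widetilde P/P)=\ebar_1(Q)-e_1(Q)$.
\item Both $e_0(Q)-\ell(R/\overline Q)$ and $e(R)-1$ are at most $\ell(\widetilde P/P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{I_n\}$ be either $\{Q^n\}$ or $\{\overline{Q^n}\}$, and let $Y=\Proj\bigoplus I_n$. We regard the $x_i$ as sections of $\cO_Y(1)$ and work first over $R_1$. Their common zero scheme lies in the chart $y_d\neq0$, where it is defined by the regular sequence $y_i/y_d-t_i$. So it equals $\Spec B$, where $B$ is the corresponding chart over $\widehat R$ localized at the generic points of the exceptional divisor. This ring is reduced, one-dimensional, and finite over $R_1$. For the first filtration it is a quotient of $R_1$. For the second it is integrally closed in its total ring of fractions $B[1/y_d]$.

These properties survive the regular base change to $R$. Since $Y\to\Spec R$ is an isomorphism over the punctured spectrum, $\Kos(\underline x;R)\to B$ is a quasi-isomorphism there. It follows that $B=P$ in the first case and $B=\widetilde P$ in the second.

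For $n\gg0$, Serre vanishing shows that the subcomplex
$$K^{(n)}\colon\quad 0\to I_{n-d+1}\to\cdots\to I_{n-1}^{\oplus(d-1)}\to I_n\to0$$
of $\Kos(\underline x;R)$ is a resolution of $z^nB$. Thus the cone of $\Kos(\underline x;R)\to B$ has Euler characteristic
$$\ell(B/z^nB)-\sum_i(-1)^i\binom{d-1}{i}\ell(R/I_{n-i})=n\,\ell(B/zB)-(n\,e_0(Q)-\epsilon),$$
where $\epsilon$ is $e_1(Q)$ or $\ebar_1(Q)$. This is independent of $n$. So it equals $\epsilon$, and $\ell(B/zB)=e_0(Q)$. This proves (1) and (2).

For every $\m$-primary ideal $J$ we have $\ell(\widetilde P/J\widetilde P)\leq\ell(R/J)+\ell(\widetilde P/P)$. Taking $J=\overline Q$, for which $J\widetilde P=z\widetilde P$, gives the first bound in (3). For the second take $J=\m$ and choose $f\in\m$ with $f\widetilde P=\m\widetilde P$. By the associativity formula, $e(R)\leq e_0((\underline x,f))=\ell(\widetilde P/\m\widetilde P)$.
\end{proof}

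\subsection{Nef divisors}\label{sec:nef}
A divisor on a projective scheme over a ring $A$ is nef if it has nonnegative degree on every curve in a fiber. In characteristic zero, quotients, extensions, tensor products and exterior powers of nef vector bundles are nef \cite[Theorem 6.2.12]{Laz}. We often use the same letter for a Cartier divisor and its pullbacks.

Let $D_1,D_2$ be effective Cartier divisors on a normal variety. On the normalized blowup of $\cO(-D_1)+\cO(-D_2)$, this ideal defines an effective Cartier divisor $D_1\wedge D_2$, with support $\Supp D_1\cap\Supp D_2$. The divisors $D_1-D_1\wedge D_2$ and $D_2-D_1\wedge D_2$ are effective and \emph{disjoint}. Over an open set on which $D_1\leq D_2$, we have $D_1\wedge D_2=D_1$.

Projective log resolutions exist for excellent $\QQ$-schemes \cite{Tem}. We use the Kawamata-Viehweg theorem in the following form.

\begin{theorem}[\cite{Mur}]\label{thm:KV}
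Let $A$ be a complete local domain containing $\QQ$, and let $W'\to\Spec A$ be projective and surjective with $W'$ regular and integral. Let $\Theta$ be a nef $\QQ$-divisor that is big on the generic fiber and whose fractional part has simple normal crossing support. Then $H^i(W',\cO(K_{W'}+\lceil\Theta\rceil))=0$ for $i>0$.
\end{theorem}

\subsection{Stable curves}
Let $\Mbar_{\gamma,n}$ be the stack over $\QQ$ of stable $n$-pointed curves of genus $\gamma$. We need three standard facts \cite[Chapters XII--XIV]{ACG}, \cite{Kol}.
\begin{enumerate}
\item There is a finite surjective morphism from a normal projective variety to $\Mbar_{\gamma,n}$.
\item The cotangent line bundles $\psi_i$ at the marked points are nef.
\item The Hodge bundle $\mathcal H$, whose fiber at $Y$ is $H^0(Y,\omega_Y)$, is nef.
\end{enumerate}
For generically smooth families, (3) is Fujita's theorem \cite{Fuj}. For other families, after a finite base change, $\mathcal H$ is an extension of a trivial bundle by the Hodge bundles of the components of the normalization.

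\section{The main results}

\subsection{A family of projective curves}\label{sec:family}
From now on $\widehat R$ is reduced and $S_2$, hence equidimensional. We keep the notation of Section \ref{sec:curve} and put $g=\ebar_1(Q)$. Let $r$ be the number of branches of $P$. Let $A=k[[x_1,\dots,x_{d-1}]]$, with maximal ideal $\n$ and fraction field $\KK$.

\begin{proposition}\label{prop:family}
There are a finite morphism $X\to\PP^1_A$ and a closed point $o\in X$ such that:
\begin{enumerate}
\item $\widehat{\cO}_{X,o}\cong R$ as $A$-algebras.
\item The complement of $o$ in the closed fiber is a disjoint union of $r$ affine lines, each having $o$ in its closure, and $X$ is smooth over $A$ along them.
\item The generic fiber $X_\KK$ is geometrically reduced and geometrically connected, of arithmetic genus $g-r+1$. In particular $r\leq g+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $R$ is finite over $A[[z]]$. Write $\widetilde P=\prod_{j=1}^rk[[u_j]]$, where $z$ is a power of $u_j$ in the $j$-th factor. Put $A_s=A/\n^s$. By Lemma \ref{lem:curve}(1), $(R/\n^sR)[1/z]$ is flat over $A_s((z))$, and it reduces modulo $\n$ to $\prod k((u_j))$. So it is finite \'etale over $A_s((z))$, and it is isomorphic to $\prod A_s((u_j))$, compatibly in $s$.

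We may therefore glue $R/\n^sR$, over the completion of $\PP^1_{A_s}$ along $z=0$, to $\prod A_s[u_j^{-1}]$, over the complement of $z=0$. The result is a compatible system of coherent sheaves of algebras on the schemes $\PP^1_{A_s}$. Grothendieck's existence theorem gives $X$, and (1) and (2) hold by construction.

The completed local rings of $X$ at closed points are regular or equal to $R$. So $X$ is connected, reduced, $S_2$, and of pure dimension $d$. The locus where $X\to\Spec A$ is not smooth meets the closed fiber at most in $o$, so it is finite over $A$. In particular every divisor contained in it dominates $\Spec A$. By Hartshorne's theorem $X$ is connected in codimension one, and hence $X_\KK$ is connected. It has a rational point by (2) and Hensel's lemma. So it is geometrically connected, and it is geometrically reduced because $\KK$ has characteristic zero.

Since $A$ is regular, $\chi(\cO_{X_\KK})$ equals the Euler characteristic of $\Kos(\underline x;\cO_X)$. This complex maps to the structure sheaf of the normalized closed fiber, which consists of $r$ copies of $\PP^1$. By Lemma \ref{lem:curve}(1), the cone is supported at $o$ and has Euler characteristic $g$. Thus $\chi(\cO_{X_\KK})=r-g$.
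\end{proof}

Choose three distinct points on each of the $r$ affine lines and lift them to sections of $X\to\Spec A$. These $3r$ sections are disjoint and lie in the smooth locus. Their sum $\Sigma$ is a Cartier divisor, and it is ample because it meets every component of the closed fiber. Let $\Sigma_0$ be its closed fiber.

\subsection{A nef divisor on the moduli of curves}
Fix $\gamma\geq0$ and $n\geq3$, and let $\Mbar=\Mbar_{\gamma,n+2}$. We write its points as $(Y;\sigma_1,\dots,\sigma_n,a,b)$ and put $L=\psi_1+\dots+\psi_n$. Let $Y^-$ be the union of the components of $Y$ that contain none of the $\sigma_i$. Define
$$\rho=\gamma-(\text{sum of the arithmetic genera of the connected components of }Y^-).$$
Let $S\subseteq\Mbar$ be the locus where $a$ and $b$ lie on the same connected component of $Y^-$. It is a union of boundary strata and is stable under specialization, so it is closed. It contains the divisor $\Delta$ on which $a$ and $b$ have collided, that is, lie on a rational tail with no other marked point.

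\begin{proposition}\label{prop:nef}
There are a normal projective variety $T$, a surjective morphism $T\to\Mbar$, an effective Cartier divisor $G$ on $T$, and an integer $N=N(\gamma,n)\geq1$ such that:
\begin{enumerate}
\item $NL-G$ is nef;
\item $G$ is supported over $S$;
\item $G\geq\Delta$ over the open set $\{\rho=\gamma\}$.
\end{enumerate}
\end{proposition}

Cotangent classes are in general not semiample in characteristic zero \cite{Keel}. For this reason we build $G$ from degeneracy loci and not from a linear system.

\begin{proof}
Let $\mathcal H'$ be the bundle with fibers $H^0(Y,\omega_Y(a+b))$. By the residue at $a$, it is an extension of $\cO$ by $\mathcal H$, so it is nef. Put $l=2\gamma+n+1$, and let $\mathcal J$ be the bundle with fibers $\bigoplus_i\omega_Y/\omega_Y(-l\sigma_i)$. It is filtered by the line bundles $\psi_i^{\otimes s}$ with $1\leq s\leq l$. Hence $\mathcal J^\vee(lL)$ is nef.

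\begin{claim}
The restriction map $\mathcal H\to\mathcal J$ has rank $\rho$ at each point. The restriction map $\mathcal H'\to\mathcal J$ has rank $\rho$ on $S$ and rank $\rho+1$ off $S$.
\end{claim}

\begin{proof}[Proof of Claim]
The bundle $\omega_Y(a+b+\sum\sigma_i)$ is ample of degree $l-1$. So $\omega_Y(a+b)$ has degree less than $l$ on each component. The kernel of the second map therefore consists of the sections that vanish on every component through some $\sigma_i$. These are the sections of $\omega_{Y^-}$ with at most simple poles at those of $a,b$ that lie on $Y^-$. They form a space of dimension $\gamma-\rho$, or $\gamma-\rho+1$ if $a$ and $b$ lie on the same connected component of $Y^-$. Likewise the kernel of the first map is $H^0(\omega_{Y^-})$. Finally, $\mathcal H$ and $\mathcal H'$ have ranks $\gamma$ and $\gamma+1$.
\end{proof}

Start with a finite cover $T\to\Mbar$ by a normal projective variety. We will repeatedly replace $T$ by normalized blowups. We may assume that the following ideals define effective Cartier divisors on $T$:
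\begin{itemize}
\item the ideal of $S$, defining $H$, with $H\geq\Delta$;
\item the $j\times j$ minors of $\mathcal H\to\mathcal J$, defining $U_j$ for $1\leq j\leq\gamma$;
\item the $(j+1)\times(j+1)$ minors of $\mathcal H'\to\mathcal J$, defining $V_j$ for $0\leq j\leq\gamma$.
\end{itemize}
Using the same notation for subsets of $\Mbar$ and their preimages, the claim gives
$$\Supp U_j=\{\rho<j\},\qquad \Supp V_j=\{\rho<j\}\cup(S\cap\{\rho\leq j\}).$$
The line bundle $\cO((j+1)lL-V_j)$ is a quotient of $\bigwedge^{j+1}\mathcal H'\otimes\bigwedge^{j+1}(\mathcal J^\vee(lL))$. Therefore
\begin{equation}\label{eq:V}
(j+1)lL-V_j\ \text{ is nef.}
\end{equation}

By descending induction on $j$, we construct $G_j$ and $N_j$ that satisfy (1) and (3), with
$$\Supp G_j\subseteq S\cup\{\rho<j\}.$$
The case $j=0$ is the proposition. For $j=\gamma$, take a multiple of $V_\gamma$ that is at least $\Delta$, and use \eqref{eq:V}.

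Suppose that $G_j$ and $N_j$ are given and $j\geq1$. Put $H'=H-H\wedge U_j$. The support of $H\wedge U_j$ is $S\cap\{\rho<j\}$, which lies in $\Supp V_{j-1}$. Comparing supports, we find positive integers $\alpha,\beta$ with
$$G_j\leq\alpha(H+U_j),\qquad 2\alpha(H\wedge U_j)\leq\beta V_{j-1}.$$
Define
$$G^+=\beta V_{j-1}+2\alpha H',\qquad G_{j-1}=G_j\wedge G^+,\qquad N_{j-1}=\max\{N_j,\ \beta jl\}.$$
The support of $G_{j-1}$ lies in that of $G^+$, hence in $S\cup\{\rho<j-1\}$. Over $\{\rho=\gamma\}$ we have $U_j=0$, so $G^+\geq H\geq\Delta$ there. Thus $G_{j-1}$ satisfies (3).

It remains to check (1). The divisor $H'$ is disjoint from $U_j-H\wedge U_j$. So in a neighborhood of $H'$ we have $U_j=H\wedge U_j\leq H$, and therefore
$$G_j\leq2\alpha H=2\alpha H'+2\alpha(H\wedge U_j)\leq G^+.$$
Consequently the effective divisor $D=G_j-G_{j-1}$ is disjoint from $H'$. It is also disjoint from $G^+-G_{j-1}$.

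Let $B\subseteq T$ be an integral curve. If $B\not\subseteq\Supp D$, then
$$(N_{j-1}L-G_{j-1})\cdot B=(N_{j-1}L-G_j)\cdot B+D\cdot B\geq0,$$
by induction and because $L$ is nef. If $B\subseteq\Supp D$, then $B$ misses both $H'$ and $G^+-G_{j-1}$. In that case $G_{j-1}\cdot B=\beta V_{j-1}\cdot B$, and the required inequality follows from \eqref{eq:V}.
\end{proof}

\subsection{Boundedness of $e_1(Q)$ and of the multiplicity}
Let $W$ be a connected component of the normalization of the scheme $X$ of Section \ref{sec:family}. We write $\Sigma=\sigma_1+\dots+\sigma_n$ and $\Sigma_0$ also for the parts of these schemes that lie on $W$. Then $W$ is smooth over $A$ along $\Sigma$, and each one-dimensional component of its closed fiber contains three points of $\Sigma_0$. The generic fiber $W_\KK$ is a smooth geometrically connected curve. Let $\gamma$ be its genus.

Let $Z$ be an effective Weil divisor on $W$ that is disjoint from $\Sigma$. Since $\Sigma$ is ample, $Z$ is finite over $A$, and so all its components dominate $\Spec A$. We write $\deg Z$ for its degree on $W_\KK$.

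We say that an integer $N\geq0$ is \emph{admissible for $Z$} if there are a projective birational morphism $\mu\colon W'\to W$, with $W'$ normal, and an effective $\QQ$-Cartier divisor $G'$ on $W'$ such that
$$N\mu^*\Sigma-G'\text{ is nef},\qquad \Supp G'\cap\mu^{-1}(\Sigma)=\emptyset,\qquad\mu_*G'\geq Z.$$

\begin{lemma}\label{lem:lift}
If $N$ is admissible for $Z$ and $\mathcal F=\cO_W(K_W+(N+2)\Sigma-Z)$, then the map $H^0(W,\mathcal F)\to H^0(\mathcal F|_{\Sigma_0})$ is surjective.
\end{lemma}

\begin{proof}
The ideal of $\Sigma_0$ is $\mathcal I=\n\cO_W+\cO_W(-\Sigma)$. We may assume that $W'$ is regular, that $\n\cO_{W'}=\cO(-E)$ and $\mathcal I\cO_{W'}=\cO(-F)$, and that $G'+E+F$ has simple normal crossing support. The divisor $-E$ is globally generated. The divisor $\Sigma-F$ is nef, because its line bundle is a quotient of $\cO(\Sigma)^{\oplus(d-1)}\oplus\cO$. Hence
$$\Theta=(N\Sigma-G')+2(\Sigma-F)-(d-2)E$$
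is nef, and it has positive degree on the generic fiber. Put $\mathcal N=\mu_*\cO(K_{W'}+\lceil\Theta\rceil)$. Theorem \ref{thm:KV} and the Leray spectral sequence give $H^1(W,\mathcal N)=0$. Since $\mu_*G'\geq Z$, we have $\mathcal N\subseteq\mathcal F$.

Near a point $q\in\Sigma_0$, the sheaf $\mathcal N$ is $\mathcal F$ times the multiplier ideal of $\n^{d-2}\mathcal I^2$. Here $W$ is regular and $V(\n)$ is regular of codimension $d-1$. So this multiplier ideal is trivial on a punctured neighborhood of $q$. It is not trivial at $q$, since the blowup of $q$ has discrepancy $d-1$ while $\n^{d-2}\mathcal I^2$ has order $d$.

Let $\mathcal N'\subseteq\mathcal F$ be the subsheaf that equals $\mathcal N$ off $\Sigma_0$ and equals $\mathcal F$ near $\Sigma_0$. Then $H^0(\mathcal N')$ surjects onto $H^0(\mathcal N'/\mathcal N)$, which surjects onto $H^0(\mathcal F|_{\Sigma_0})$.
\end{proof}

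\begin{lemma}\label{lem:admissible}
Every integer $N\geq N(\gamma,n)\deg Z$ is admissible for $Z$.
\end{lemma}

\begin{proof}
Let $T$ and $G$ be as in Proposition \ref{prop:nef}. Choose a finite extension $\KK'$ of $\KK$ over which the generic fiber of $Z$ becomes a sum $\sum m_aa$ of rational points. Let $b$ be the tautological point of $W_\KK$ with values in its function field. For each $a$, the pointed curve $(W_{\KK'};\sigma_1,\dots,\sigma_n,a,b)$ is a point of $\Mbar$ over the function field of $W_{\KK'}$.

Choose a finite Galois extension $\mathbb L$ of the function field of $W$, with group $\Gamma$, that contains $\KK'$ and over which all these points lift to $T$. Take the closure of the joint graph of the lifts and their $\Gamma$-conjugates, and normalize it in $\mathbb L$. This gives a normal scheme $W''$, projective over $W$, with an action of $\Gamma$ and morphisms $\phi_a\colon W''\to T$. The generic point of $W''$ maps to a smooth curve, so the divisors $\phi_a^*G$ are defined.

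\begin{claim}
The following hold.
\begin{enumerate}
\item $\phi_a^*L$ is linearly equivalent to the pullback of $\Sigma$.
\item $\Supp\phi_a^*G$ is disjoint from the preimage of $\Sigma$.
\item If $w$ is the valuation of a prime divisor of $W''$ that dominates a component of $Z$, then $w(\sum_am_a\phi_a^*G)\geq w(Z)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
The conormal bundle of $\sigma_i$ in $W$ is a free $A$-module. A generator defines a rational section $s_i$ of $\phi_a^*\psi_i$. For (1) we show that the divisor of $s_i$ is the pullback of $\sigma_i$. As $W''$ is normal, it suffices to compare their orders along each discrete valuation ring $V$ of $\mathbb L$ centered at a closed point of $W''$. Such a ring dominates $A$. Let $\pi$ be its uniformizer.

Consider the closure of the generic fiber in $W\times_AV$, with its sections $\sigma_i$, $a$ and $b$. It is smooth along $\Sigma$, and $a$ does not meet $\Sigma$. Let $h_i$ be the intersection multiplicity of $b$ with $\sigma_i$. This is the order along $V$ of the pullback of $\sigma_i$. After a finite extension of $V$, the stable model is obtained in three steps:
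\begin{itemize}
\item blow up $(u,\pi^{h_i})$ if $h_i>0$, where $u$ is a local equation of $\sigma_i$;
\item perform semistable reduction away from $\Sigma$;
\item contract the unstable rational components.
\end{itemize}
After the first step, each component that meets one of the sections $\sigma_i$ has at least three special points. So the last two steps change nothing near these sections. The cotangent line of the stable model at $\sigma_i$ is therefore generated by $du/\pi^{h_i}$, and $s_i$ has order $h_i$. This proves (1).

If $V$ is centered over a point of $\Sigma_0$, then some $h_i$ is positive. In the stable limit, $b$ then lies on the same component as $\sigma_i$, so the limit is not in $S$. Hence $\Supp\phi_a^*G$ misses the preimage of $\Sigma_0$. By properness over $A$ it misses the preimage of $\Sigma$, which is (2).

In (3), $w$ is trivial on $\KK'$ and lies over one of the points $a$ of $W_{\KK'}$. Thus $w(Z)=m_aw(a)$. Along $w$, the curve and the points $\sigma_i,a$ stay fixed, while $b$ approaches $a$ to order $w(a)$. So the limit has $\rho=\gamma$, and $w(\phi_a^*\Delta)=w(a)$. Now apply Proposition \ref{prop:nef}(3).
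\end{proof}

Put
$$G''=\frac1{|\Gamma|}\sum_{\tau\in\Gamma}\tau^*\Big(\sum_am_a\phi_a^*G\Big).$$
By part (1) of the claim, $N\Sigma-G''$ is nef for $N\geq N(\gamma,n)\deg Z$. Parts (2) and (3) are preserved by averaging over $\Gamma$. Being invariant, $G''$ is the pullback of a $\QQ$-Cartier divisor $G'$ on $W'=W''/\Gamma$. This $G'$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:main}
Define
$$c(g)=3(g+1)N_g,\qquad N_g=(10g+4)\max\{N(\gamma,n)\mid 0\leq\gamma\leq g,\ 3\leq n\leq3g+3\}.$$
Let $(R,\m)$ be a Noetherian local ring containing $\QQ$ such that $\widehat R$ is reduced and $S_2$. Let $Q$ be a parameter ideal and put $g=\ebar_1(Q)$. Then each of
$$\ebar_1(Q)-e_1(Q),\qquad e_0(Q)-\ell(R/\overline Q),\qquad e(R)-1$$
is at most $c(g)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:curve}, it is enough to show that $\ell(\widetilde P/P)\leq c(g)$.

Let $\delta$ be the sum of the $\delta$-invariants of $X_\KK$. The normalization of $X$ has at most $r$ components, and $\chi(\cO_{X_\KK})=r-g$. Hence $\delta$ plus the sum of the genera of the normalized components is at most $g$.

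Let $\mathfrak c\subseteq\cO_X$ be the conductor. Since $X$ is $S_2$, on each component $W$ of the normalization $\mathfrak c$ is the ideal of an effective Weil divisor $Z_1$. This divisor misses $\Sigma$. By \cite[Chapter IV, no.~11]{Ser}, $\deg Z_1\leq2\delta\leq2g$.

The integer $0$ is admissible for the zero divisor. So Lemma \ref{lem:lift} gives an effective divisor $Z_0\sim K_W+2\Sigma$ that misses $\Sigma_0$, and hence misses $\Sigma$. As $\gamma\leq g$ and $n\leq3r\leq3g+3$, we have
$$\deg Z_0=2\gamma-2+2n\leq8g+4.$$
By Lemma \ref{lem:admissible}, every $N\geq N_g$ is admissible for $Z=Z_0+Z_1$. For this $Z$,
$$\cO_W(K_W+(N+2)\Sigma-Z)\cong\cO_W(N\Sigma-Z_1).$$
Apply Lemma \ref{lem:lift} to each $W$ and take the direct sum. We find that $H^0(X,\mathfrak c(N\Sigma))$ surjects onto $H^0(\cO_X(N\Sigma)|_{\Sigma_0})$ for all $N\geq N_g$.

Let $C$ be the reduced closed fiber of $X$. Since $\mathfrak c\subseteq\cO_X$, the group $H^0(C,\cO_C(N\Sigma))$ also surjects onto $H^0(\cO_X(N\Sigma)|_{\Sigma_0})$. Therefore
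$$H^1(C,\cO_C((N-1)\Sigma))\to H^1(C,\cO_C(N\Sigma))$$
is injective for all $N\geq N_g$. The target vanishes for $N\gg0$, so $H^1(C,\cO_C((N_g-1)\Sigma))=0$. It follows that $h^1(C,\cO_C)\leq3r(N_g-1)$.

On the other hand, $C$ is connected, its normalization consists of $r$ projective lines, and it is smooth away from $o$, where its completed local ring is $P$. Thus
$$\ell(\widetilde P/P)=h^1(C,\cO_C)+r-1\leq3rN_g\leq c(g).\qedhere$$
\end{proof}

The $S_2$ hypothesis can be traded for a conclusion about the normalization, as in \cite{MQ}.

\begin{corollary}\label{cor:normalization}
Let $(R,\m)$ be an excellent reduced equidimensional local ring containing $\QQ$, and let $I$ be an $\m$-primary ideal. Then the normalization $\widetilde R$ has multiplicity at most $c(\ebar_1(I))+1$ at each maximal ideal.
\end{corollary}

\begin{proof}
The map $R/\overline{I^n}\to\widetilde R/\overline{I^n\widetilde R}$ is injective, and the lengths of the two sides have the same leading term. Comparing the next terms gives
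$$\sum_{\mathfrak M}[\widetilde R/\mathfrak M:R/\m]\cdot\ebar_1(I\widetilde R_{\mathfrak M})\leq\ebar_1(I),$$
where $\mathfrak M$ runs over the maximal ideals of $\widetilde R$. Each summand is nonnegative by \cite{GHM}. Now apply Theorem \ref{thm:main} to a minimal reduction of $I\widetilde R_{\mathfrak M}$.
\end{proof}

\begin{corollary}\label{cor:edim}
In Theorem \ref{thm:main}, if $d=3$, then $\nu(\m)\leq2c(g)+3$.
\end{corollary}

\begin{proof}
Here $x_1,x_2$ is a regular sequence. By Lemma \ref{lem:curve}(1), the kernel of $R/(\underline x)\to P$ has length $-e_1(Q)\leq c(g)$. Since $P$ is Cohen-Macaulay of dimension one,
$$\nu(\m P)\leq e(P)\leq\ell(\widetilde P/P)+1\leq c(g)+1.$$
Adding the two generators $x_1,x_2$ gives the bound.
\end{proof}

\subsection{Serre conditions and examples}
We will use the syzygy theorem of Evans-Griffith \cite{EG}: over a regular local ring containing a field, a finitely generated module $M$ of rank less than $s$ is free if $\depth M_\p\geq\min\{s,\hgt\p\}$ for all primes $\p$.

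\begin{theorem}\label{thm:serre}
Let $(R,\m)$ be a Noetherian local ring containing $\QQ$, let $Q$ be a parameter ideal, and suppose that $\widehat R$ is reduced and $S_2$. Put $g=\ebar_1(Q)$. If $\widehat R$ is $S_{g+2}$, then $R$ is Cohen-Macaulay and $e(R)\leq g+1$.
\end{theorem}

\begin{proof}
The scheme $X$ of Proposition \ref{prop:family} is $S_{g+2}$. Since $A$ is normal, part (3) of that proposition gives $H^0(X,\cO_X)=A$. It also shows that $M=H^1(X,\cO_X)$ has rank at most $g$. As $X$ has a section,
$$\mathbf R\Gamma(X,\cO_X)\simeq A\oplus M[-1].$$
Let $\p$ be a prime of $A$. The local rings of $X$ at points over $\p$ have dimension $\hgt\p$ or $\hgt\p+1$.

Suppose that $\hgt\p\leq g+1$. Then these local rings are Cohen-Macaulay, and hence flat over $A$. The fiber over $\p$ is Cohen-Macaulay and generically smooth, so it is geometrically reduced. It is geometrically connected by Zariski's theorem. Its global functions are thus constant, and base change shows that $M_\p$ is free.

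Suppose that $\hgt\p\geq g+2$. Then the structure sheaf of $X\times_AA_\p$ has $\p$-depth at least $g+2$. So the local cohomology of $A_\p\oplus M_\p[-1]$ vanishes in degrees less than $g+2$, and $\depth M_\p\geq g+1$.

By the syzygy theorem, $M$ is free. Hence $\mathbf R\Gamma(X,\Kos(\underline x;\cO_X))$ has no cohomology in negative degrees, and its cohomology in degree zero is $k$. The higher Koszul homology is supported at $o$, so it must vanish. For the same reason the closed fiber has no embedded point at $o$. Thus $\underline x$ is a regular sequence on $R$ and $R/(\underline x)$ is Cohen-Macaulay, so $R$ is Cohen-Macaulay. Now $e_1(Q)=0$, and Lemma \ref{lem:curve} gives $e(R)\leq g+1$.
\end{proof}

For $g=0$ this recovers the regularity theorem of \cite{MQ} in characteristic zero. The following rings show the limits of our results.

\begin{example}\label{ex}
Let $A=k[[x_1,\dots,x_{d-1}]]$ and $s\geq2$. Let $\Lambda\subseteq\n A^s$ be a submodule such that $A^s/\Lambda$ is torsion-free, of rank $h$. Identify $A^s$ with $Au^s\oplus\dots\oplus Au^{2s-1}$, and put
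$$R=A\oplus\Lambda\oplus u^{2s}A[[u]]\subseteq\widetilde R=A[[u]].$$
This is a complete local domain. It is $S_2$ because $\widetilde R/R\cong A^{s-1}\oplus A^s/\Lambda$ is torsion-free over $A$. The ideal $\m\widetilde R=(\n,u^{2s})$ has integrally closed powers, so
$$\ell(R/\overline{\m^{n+1}})=2s\binom{n+d}{d}-\ell\big((\widetilde R/R)\otimes_AA/\n^{n+1}\big).$$
Hence $e(R)=2s$ and $g=\ebar_1(\m)=s-1+h$.
\begin{enumerate}
\item Take $d=3$ and $A^s/\Lambda\cong\n^{s-1}$. Then $g=s$ and $e(R)=2g$. So the Cohen-Macaulay bounds fail, and any function $c$ as in Theorem \ref{thm:main} satisfies $c(g)\geq2g-1$ for $g\geq2$.
\item Take $d=s+1$ and let $\Lambda$ be generated by $(x_1,\dots,x_s)$. Then $R$ is $S_s$ but not Cohen-Macaulay, and $g=2s-2$. So $S_{g+2}$ cannot be replaced by $S_{g/2+1}$ in Theorem \ref{thm:serre}.
\item Take $d=4$ and $s=4$, and let $A^4/\Lambda$ be an $\n$-primary almost complete intersection. Then $g=4$ and $\nu(\m)\geq\nu(\Lambda)$. The number $\nu(\Lambda)$ is unbounded, as one sees by linking Gorenstein ideals of height three with many generators \cite{BE}. So Corollary \ref{cor:edim} fails in dimension four.
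\end{enumerate}
\end{example}

\begin{remark}
Theorem \ref{thm:main} needs the $S_2$ hypothesis. The ring $k+(x,y^s)k[[x,y]]$ has $\ebar_1(\m)=0$ and multiplicity $s$.
\end{remark}

Characteristic zero was used for the separability of the branches of $P$, for the smoothness of $W_\KK$, for the nefness of the Hodge bundle, and for resolution and Theorem \ref{thm:KV}. In mixed characteristic even the base $A$ is missing. We have no proof in these cases, but in view of \cite{MQ} we expect the following.

\begin{conjecture}
Theorems \ref{thm:main} and \ref{thm:serre} hold in all characteristics, with a function $c$ of polynomial growth.
\end{conjecture}

\end{document}
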